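\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\rm X}}
\newcommand{\di}{\mathsf d}
\newcommand{\m}{\mathfrak m}
\newcommand{\de}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cd}{\mathsf{CD}}
\newcommand{\bm}{\mathsf{BM}}
\newcommand{\sbm}{\mathsf{SBM}}
\newcommand{\mM}{\mathsf M}
\newcommand{\mS}{\mathsf S}
\newcommand{\mF}{\mathsf F}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Ent}{Ent}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Brunn--Minkowski inequalities in branching and planar spaces]{Brunn--Minkowski inequalities and the $\cd$ condition in branching spaces and in planar spaces}
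\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Magnabosco, Portinale and Rossi proved that the strong Brunn--Minkowski inequality $\sbm(K,N)$ characterizes $\cd(K,N)$ among essentially non-branching spaces, for finite $N$. We show that, for $K\ge0$ and $N\in(1,\infty]$, this characterization holds in every metric measure space. It fails for every $K<0$, and is restored by evaluating the distortion coefficients along the optimal plan. We also prove that the ordinary inequality $\bm(K,N)$ characterizes $\cd(K,N)$ among essentially non-branching spaces which are locally planar, such as topological surfaces.
\end{abstract}

\maketitle

\section{Introduction}

The curvature dimension condition $\cd(K,N)$ of Sturm and Lott--Villani \cite{S1,S2,LV} encodes a lower Ricci bound and an upper dimension bound in the behaviour of entropy along Wasserstein geodesics. Among its earliest consequences is the Brunn--Minkowski inequality $\bm(K,N)$, a lower bound for the measure of the set of $t$-midpoints of two sets $A$ and $B$. Magnabosco, Portinale and Rossi proved the converse on weighted Riemannian manifolds \cite{MPR1}; see \cite{A} for a magnetic analogue.

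For non-smooth spaces, the same authors introduced in \cite{MPR2} the \emph{strong Brunn--Minkowski inequality} $\sbm(K,N)$, which only counts the midpoints used by an optimal transport from $A$ to $B$. They showed that it is equivalent to $\cd(K,N)$ when $N<\infty$ and the space is essentially non-branching. A Lorentzian counterpart is studied in \cite{F}. The non-branching assumption enters their proof twice. It provides optimal maps, so that a transport can be cut into transports between uniform measures, and it prevents the resulting pieces from overlapping. On the other hand, it excludes spaces as simple as $(\R^n,\|\cdot\|_\infty)$, and basic properties of $\cd$ spaces fail without it \cite{R2,M}. Our main result removes it when $K\geq 0$, and covers $N=\infty$ as well.

\begin{thm}\label{thm:main}
Let $K\ge0$ and $N\in(1,\infty]$. An arbitrary metric measure space supports $\sbm(K,N)$ if and only if it satisfies $\cd(K,N)$.
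\end{thm}

The range of $K$ is optimal.

\begin{thm}\label{thm:neg}
For every $K<0$, $N\in(2,\infty]$ and $K'\in\R$, there is a compact geodesic metric measure space which supports $\sbm(K,N)$ and does not satisfy $\cd(K',\infty)$.
\end{thm}

The reason is that, for $K<0$, the coefficients in $\sbm(K,N)$ depend on the largest distance between points of $A$ and $B$, whether or not these points are coupled. If only coupled points are considered, the equivalence holds for all $K$ and all spaces, cf.\ Theorem \ref{thm:full}.

The question motivating \cite{MPR2} is whether, in essentially non-branching spaces, $\bm(K,N)$ alone implies $\cd(K,N)$. We answer it in dimension two. Call a space \emph{locally planar} if each point has a neighbourhood homeomorphic to a subset of $\R^2$. No regularity of the distance or of the measure is required.

\begin{thm}\label{thm:planar}
Let $K\in\R$ and $N\in(1,\infty)$. An essentially non-branching, locally planar metric measure space with full support supports $\bm(K,N)$ if and only if it satisfies $\cd(K,N)$.
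\end{thm}

In the proof of Theorem \ref{thm:main}, optimal maps are replaced by a Baire category argument, and disjointness by two duality arguments. The latter are modelled on the max-flow min-cut theorem and on decompositions by density in combinatorial optimization \cite{Fu}. They produce midpoints with controlled density, in the spirit of those which Rajala \cite{R1} obtained from the $\cd$ condition. Since the coefficients $\tau_{K,N}$ deteriorate under iteration, a further idea is needed to place these midpoints on one geodesic. We split off the direction of motion, borrowing from Cavalletti \cite{Ca} and Cavalletti--Milman \cite{CMi}; in particular, Lemma \ref{lem:omega}(c) is a form of the third order estimate of \cite{CMi}. The example for Theorem \ref{thm:neg} is inspired by \cite{R2}, and the proof of Theorem \ref{thm:planar} by the method of convex bisections \cite{LS}.

\subsection*{Organization of the paper}
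Section \ref{sec:prelim} fixes the definitions and introduces contact sets. Section \ref{sec:density} turns the strong Brunn--Minkowski inequality into density bounds at a single time. Theorems \ref{thm:main}, \ref{thm:neg} and \ref{thm:planar} are proved in Sections \ref{sec:main}, \ref{sec:neg} and \ref{sec:planar}. Section \ref{sec:final} records what is not covered.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(\X,\di)$ is complete and separable, and $\m$ is a non-zero Borel measure, finite on bounded sets. We write $\m_A=\m|_A/\m(A)$. The mass of a measure $\pi$ on $\X\times\X$ is $|\pi|$, and its marginals are $\pi_0,\pi_1$. Optimality refers to the cost $\di^2$, and $e_t(\gamma)=\gamma_t$. We refer to \cite{V} for optimal transport.

For $K\ell^2<N\pi^2$, let $t\mapsto\sigma^{(t)}_{K,N}(\ell)$ solve $\sigma''+K\ell^2\sigma/N=0$ with $\sigma(0)=0$ and $\sigma(1)=1$. Otherwise, set it equal to $+\infty$. Put $\tau^{(t)}_{K,N}=t^{1/N}(\sigma^{(t)}_{K,N-1})^{1-1/N}$. This is finite for $\ell<D$, where $D=\pi\sqrt{(N-1)/K}$ if $K>0$ and $N<\infty$, and $D=\infty$ otherwise. For $a,b>0$, define
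\begin{align*}
\mM^t_\ell(a,b)&=\big(\tau^{(1-t)}_{K,N}(\ell)\,a^{\frac1N}+\tau^{(t)}_{K,N}(\ell)\,b^{\frac1N}\big)^N,\\
\mS^t_\ell(a,b)&=\big(\sigma^{(1-t)}_{K,N-1}(\ell)\,a^{\frac1{N-1}}+\sigma^{(t)}_{K,N-1}(\ell)\,b^{\frac1{N-1}}\big)^{N-1}.
\end{align*}
For $N=\infty$, let $\mM^t_\ell(a,b)=a^{1-t}b^te^{Kt(1-t)\ell^2/2}$. These functions are nondecreasing in $\ell$ if $K\geq0$, and nonincreasing if $K<0$. They are $1$-homogeneous in $(a,b)$. The function $\mM$ is concave, and so is $\mS$ if $N\ge2$. By \cite[Lemma 1.2]{S2} and H\"older's inequality, $\mM$ is nonincreasing in $N$. H\"older's inequality and its equality case also give
\begin{equation}\label{eq:holder}
\mS^t_\ell(a,b)=\max_{\kappa>0}\frac{\mM^t_\ell(a,\kappa b)}{1-t+t\kappa},\qquad t\in(0,1),\ \ell<D.
\end{equation}

For $N<\infty$, the condition $\cd(K,N)$ asks that any $\mu_0=\rho_0\m$ and $\mu_1=\rho_1\m$ in $\mathscr P_2(\X)$ be joined by an optimal geodesic plan $\eta$, with $(e_t)_\#\eta=\rho_t\m$, such that
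\begin{equation}\label{eq:cd}
\int\rho_t^{1-\frac1{N'}}\de\m\ge\int\Big[\tau^{(1-t)}_{K,N'}(\di(\gamma_0,\gamma_1))\rho_0(\gamma_0)^{-\frac1{N'}}+\tau^{(t)}_{K,N'}(\di(\gamma_0,\gamma_1))\rho_1(\gamma_1)^{-\frac1{N'}}\Big]\de\eta
\end{equation}
for all $t\in[0,1]$ and $N'\ge N$. The condition $\cd(K,\infty)$ asks for the $K$-convexity inequality of $\Ent(\rho\m)=\int\rho\log\rho\de\m$ along some geodesic between any two measures of finite entropy.

For $\Gamma\subset\X\times\X$, let $\Theta(\Gamma)=\inf_\Gamma\di$ if $K\ge0$, and $\Theta(\Gamma)=\sup_\Gamma\di$ if $K<0$. Set
\[
M_t(\Gamma)=\{z:\ \di(x,z)=t\,\di(x,y),\ \di(z,y)=(1-t)\,\di(x,y)\text{ for some }(x,y)\in\Gamma\}.
\]
This set is closed and bounded when $\Gamma$ is compact.

\begin{defn}
Consider all Borel sets $A,B\subset\spt\m$ of positive finite measure with $\m_A,\m_B\in\mathscr P_2(\X)$. The space supports $\sbm(K,N)$ if, for each such pair, some optimal geodesic plan $\eta$ from $\m_A$ to $\m_B$ satisfies
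\begin{equation}\label{eq:sbm}
\m\big(\spt(e_t)_\#\eta\big)\ge\mM^t_{\Theta(A\times B)}\big(\m(A),\m(B)\big)\qquad\text{for all }t\in[0,1].
\end{equation}
It supports $\sbm^+(K,N)$ if this holds with $\Theta(\spt(e_0,e_1)_\#\eta)$ in place of $\Theta(A\times B)$. It supports $\bm(K,N)$ if, for all nonempty Borel $A,B\subset\spt\m$, the right-hand side of \eqref{eq:sbm} bounds from below the outer measure of the set of $t$-midpoints of geodesics from $A$ to $B$.
\end{defn}

As $\mM$ is monotone in $N$, for finite $N$ the definitions of $\sbm$ and $\bm$ are those of \cite{MPR2}. Jensen's inequality gives $\cd\Rightarrow\sbm^+\Rightarrow\sbm$ in every space, cf.\ \cite[Proposition 3.10]{MPR2}. If $N<\infty$, then $\sbm$ implies $\bm$, which makes $\spt\m$ proper and geodesic \cite[Section 3]{MPR2}.

\begin{defn}
A \emph{contact set} is a nonempty set of the form
\[
\Gamma=\{(x,y)\in A\times B:\ f(x)+g(y)=\di(x,y)^2\},
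\]
where $A,B$ are compact, $f,g$ are continuous, and $f(x)+g(y)\le\di(x,y)^2$ on $A\times B$. A \emph{block} of $\Gamma$ is a set $\Gamma\cap(A'\times B')$ with $A',B'$ closed.
\end{defn}

Nonempty blocks are contact sets. If $\pi$ is concentrated on $\Gamma$, then it is optimal, and all optimal plans with the same marginals are concentrated on $\Gamma$.

\begin{lem}\label{lem:exchange}
Let $t\in(0,1)$. If two pairs $(x,y)$ and $(x',y')$ of a contact set $\Gamma$ have a common $t$-midpoint $z$, then $(x,y')$ and $(x',y)$ belong to $\Gamma$ and have $z$ as a $t$-midpoint. Moreover, the four pairs have the same length, $f(x)=f(x')$ and $g(y)=g(y')$.
\end{lem}

\begin{proof}
With $\ell=\di(x,y)$ and $\ell'=\di(x',y')$, we have
\[
\ell^2+\ell'^2\le\di(x,y')^2+\di(x',y)^2\le(t\ell+(1-t)\ell')^2+(t\ell'+(1-t)\ell)^2\le\ell^2+\ell'^2 .
\]
All the assertions follow from the resulting equalities.
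\end{proof}

\section{From the strong Brunn--Minkowski inequality to density bounds}\label{sec:density}

In this section and the next, we assume that
\begin{equation}\label{eq:star}
K\ge0\text{ and }\sbm(K,N)\text{ holds},\qquad\text{or}\qquad K<0\text{ and }\sbm^+(K,N)\text{ holds}.
\end{equation}
We use this only for relatively compact sets, and only as a lower bound for $\m(M_t(\spt\pi))$, where $\pi=(e_0,e_1)_\#\eta$. Thus we may suppose that $\X=\spt\m$, and that $\X$ is not a point. Then $\m$ has no atoms. Indeed, let $x$ be an atom and let $B\not\ni x$ be compact with $\m(B)>0$. As $t\to0$, the sets $M_t(\{x\}\times B)$ lie in shrinking punctured balls, whereas the lower bound for their measure does not tend to zero.

We first free the inequality from the requirement that the marginals be uniform.

\begin{prop}\label{prop:baire}
Let $\Gamma$ be a contact set, $t\in(0,1)$ and $a,b>0$. If $\pi$ is a measure on $\Gamma$ with $a\pi_0\le\m$ and $b\pi_1\le\m$, then
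\[
\m(M_t(\Gamma))\ge\mM^t_{\Theta(\Gamma)}(a,b)\,|\pi| .
\]
\end{prop}

\begin{proof}
Assume $\pi\neq0$. Fix $\eps>0$ and let $O_\eps=\{\di^2-f-g<\eps\}\subset A\times B$. Let $\mathcal K$ be the set of pairs $(\mu,\nu)$ of measures of equal mass with $a\mu\le\m|_A$ and $b\nu\le\m|_B$. It is compact and metrizable for weak convergence. Writing $a\mu=F\m$ and $b\nu=G\m$, define
\begin{align*}
\beta(\mu,\nu)&=\max\{\sigma(O_\eps^c):\ \sigma\text{ optimal from }\mu\text{ to }\nu\},\\
h(\mu,\nu)&=\int\big[F(1-F)+G(1-G)\big]\de\m .
\end{align*}
Both are upper semicontinuous: the first by stability of optimality, the second by weak lower semicontinuity of the $L^2$ norm. Hence $\mathcal Z=\{\beta=0\}$ is a $G_\delta$ subset of $\mathcal K$, and so a Baire space. It contains $(\pi_0,\pi_1)$.

If $\sigma$ attains $\beta(\mu,\nu)$, the marginals of $\sigma|_{O_\eps}$ form an element of $\mathcal Z$. Otherwise, we could replace this part of $\sigma$ by another optimal plan and increase $\sigma(O_\eps^c)$. Since $\m$ has no atoms, each element of $\mathcal Z$ is a limit of pairs in $\mathcal K$ with $h=0$. Along such a sequence $\beta\to0$, so the restriction just described removes a vanishing amount of mass. It yields a sequence in $\mathcal Z$ with the same limit and with $h\to0$. Therefore every set $\{h<1/k\}$ is open and dense in $\mathcal Z$, and $\{h=0\}$ is dense in $\mathcal Z$.

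We obtain Borel sets $A'\subset A$ and $B'\subset B$, with $\m(A')/a=\m(B')/b$ arbitrarily close to $|\pi|$, such that \emph{every} optimal plan from $\m_{A'}$ to $\m_{B'}$ is concentrated on $O_\eps$. We apply \eqref{eq:star} to them. The sets $M_t(\overline{O_\eps})$ decrease to $M_t(\Gamma)$ as $\eps\to0$, so the claim follows if $K<0$. If $K\ge0$, it follows with $\Theta(A\times B)$ in place of $\Theta(\Gamma)$.

In the latter case, fix $\delta>0$. Choose finitely many disjoint closed squares $I_j\times I_j'$ of side at most $\delta$, such that the nonempty blocks $\Gamma\cap(\{f\in I_j\}\times\{g\in I'_j\})$ carry all but $\delta$ of the mass of $\pi$. On the whole product $\{f\in I_j\}\times\{g\in I_j'\}$ we have $\di^2\ge f+g\ge\Theta(\Gamma)^2-2\delta$. By Lemma \ref{lem:exchange}, the blocks have disjoint sets of $t$-midpoints. We add their inequalities and let $\delta\to0$.
\end{proof}

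Next, we let $a$ and $b$ vary. We will need this for other reference measures as well. A \emph{mean} is a positive, concave, $1$-homogeneous function on $(0,\infty)^2$.

\begin{defn}
Let $\m_0,\m_*,\m_1$ be measures finite on bounded sets, let $\mF$ be a mean and $t\in(0,1)$. A contact set $\Gamma$ satisfies the \emph{Hall condition} for $(t;\m_0,\m_*,\m_1;\mF)$ if
\[
\m_*(M_t(\Gamma'))\ge\mF(a,b)\,|\pi|
\]
for all blocks $\Gamma'$, all $a,b>0$, and all measures $\pi$ on $\Gamma'$ with $a\pi_0\le\m_0$ and $b\pi_1\le\m_1$.
\end{defn}

Fix $0<c<C$ and $\Lambda=[c,C]^2$. A \emph{labelled plan} is a measure $\hat\pi$ on $\Gamma\times\Lambda$, with coordinates $(x,y,a,b)$, such that $x_\#(a\hat\pi)\le\m_0$ and $y_\#(b\hat\pi)\le\m_1$. A label is the volume occupied by a unit of mass.

\begin{lem}\label{lem:labels}
Under the Hall condition, $\int\mF(a,b)\de\hat\pi\le\m_*(M_t(\Gamma))$ for every labelled plan $\hat\pi$.
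\end{lem}

\begin{proof}
Only the values of $\mF$ on the cone over $\Lambda$ matter. Subtracting a small multiple of $(\sqrt a-\sqrt b)^2$, we may assume that $\mF$ is strictly concave except along rays. We may also assume that $\hat\pi$ maximizes the integral, with value $V$. The minimax theorem, applied to measures of mass at most $\m_0(A)/c$, gives
\[
V=\inf_{p,q}\Big\{\int_Ap\de\m_0+\int_Bq\de\m_1+\frac{\m_0(A)}c\max_{\Gamma\times\Lambda}\big(\mF(a,b)-p(x)a-q(y)b\big)_+\Big\},
\]
where $p,q\ge0$ are continuous. The last term can be absorbed by adding a constant to $p$. Thus, for $\eps>0$, we find $p,q$ such that
\[
e:=p(x)a+q(y)b-\mF(a,b)\ge0\ \text{ on }\Gamma\times\Lambda,\qquad\int e\de\hat\pi\le\eps^2 .
\]
Take a periodic family of closed intervals $I_j$ of length $\sqrt\eps$, separated by gaps of length $2\eps/c$, and set $T_j=\{e\le\eps,\ p(x)\in I_j\}$. After a suitable translation of the family, the sets $T_j$ carry all but $O(\sqrt\eps)$ of the mass. Let $A_j,B_j$ be the projections of $T_j$ on $A,B$, and let $\Gamma_j=\Gamma\cap(A_j\times B_j)$.

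The sets $M_t(\Gamma_j)$ are disjoint. Otherwise, by Lemma \ref{lem:exchange}, there are $I_i<I_j$, $x'\in A_i$ and $(x,y,a,b)\in T_j$ with $(x',y)\in\Gamma$. Then $0\le e(x',y,a,b)\le\eps-a(p(x)-p(x'))\le-\eps$, which is absurd.

The oscillation of $b/a$ on $T_j$ tends to zero with $\eps$, uniformly in $j$. Indeed, $p$ and $q$ are uniformly bounded on $\{e\le\eps\}$. If the assertion failed, we would obtain in the limit two linear functions $pa+qb$ and $pa+q'b$, which dominate $\mF$ on $\Lambda$ and touch it at non-proportional points. The touching forces $q=q'$, contradicting strict concavity.

Finally, apply the Hall condition to the projection of $a\hat\pi|_{T_j}$ on $\Gamma_j$, with constants $1$ and $\min_{T_j}b/a$. We get $\m_*(M_t(\Gamma_j))\ge(1-o(1))\int_{T_j}\mF\de\hat\pi$. Summing over $j$ and letting $\eps\to0$ concludes the proof.
\end{proof}

\begin{prop}\label{prop:route}
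Assume the Hall condition, and let $\hat\pi$ be a labelled plan. There is a measure $\sigma$ on the tuples $(x,y,a,b,z)$, with $(x,y)\in\Gamma$ and $z$ a $t$-midpoint of $(x,y)$, which has the same $(x,a)$- and $(y,b)$-marginals as $\hat\pi$ and satisfies
\[
z_\#\big(\mF(a,b)\,\sigma\big)\le\m_* .
\]
\end{prop}

\begin{proof}
Restrict $\m_*$ to $Z=M_t(\Gamma)$, so that it is finite. Embed $Z$ in a compact metrizable space $\bar Z$ containing a point $*\notin Z$. Let $\mathcal T\subset\Gamma\times\bar Z$ be the union of $\Gamma\times\{*\}$ with the closure of the set of triples $(x,y,z)$ in which $z$ is a $t$-midpoint of $(x,y)$. If $(x,y,z)\in\mathcal T$ and $z\in Z$, then $z$ is a true midpoint. Since the required inequality forces $z\in Z$, it suffices to find $\sigma$ on $\mathcal T\times\Lambda$. By the minimax theorem, it is then enough to find, for each continuous $\xi\ge0$ on $\bar Z$, a measure $\sigma$ with the right marginals such that
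\begin{equation}\label{eq:dual}
\int\xi(z)\,\mF(a,b)\de\sigma\le\int\xi\de\m_* .
\end{equation}

Choose $\sigma$ minimizing $\int\xi(z)\de\sigma$. This is a transport problem for the lower semicontinuous cost $\min\{\xi(z):(x,y,z)\in\mathcal T\}$, which is $+\infty$ off $\Gamma$. By Kantorovich duality, for $\eps>0$ there are continuous $\varphi,\psi$ with $\varphi(x)+\psi(y)\le\xi(z)$ on $\mathcal T$ and $\int(\xi-\varphi-\psi)\de\sigma\le\eps$. For $s\in\R$, consider the block $\Gamma_s=\Gamma\cap(\{\varphi\ge s\}\times\{\psi\ge-s\})$. Lemma \ref{lem:labels}, applied to $\Gamma_s$, yields
\[
\int\xi\,\mF\de\sigma-\eps\max_\Lambda\mF\le\int(\varphi+\psi)_+\mF\de\sigma=\int_\R\int_{\{(x,y)\in\Gamma_s\}}\mF\de\sigma\de s\le\int_\R\m_*(M_t(\Gamma_s))\de s .
\]
If $z\in M_t(\Gamma_s)\cap M_t(\Gamma_{s'})$, Lemma \ref{lem:exchange} gives $\xi(z)\ge s-s'$. So $\{s:z\in M_t(\Gamma_s)\}$ has diameter at most $\xi(z)$, and the last integral is at most $\int\xi\de\m_*$. Letting $\eps\to0$ proves \eqref{eq:dual}.
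\end{proof}

The last lemma of this section reduces a general transport to contact sets.

\begin{lem}\label{lem:pieces}
Let $\pi$ be an optimal plan between $\rho_0\m,\rho_1\m\in\mathscr P_2(\X)$, and let $\eps>0$. There are a compact subset $\Gamma^0$ of the diagonal and finitely many contact sets $\Gamma^j\subset A^j\times B^j$, $j\geq1$, such that:
\begin{enumerate}
\item[(i)] the sets $\Gamma^j$, $j\ge0$, are disjoint and carry $\pi$-mass at least $1-\eps$;
\item[(ii)] for each $t\in(0,1)$, the sets $M_t(\Gamma^j)$, $j\ge0$, are disjoint;
\item[(iii)] for $j\ge1$, the densities $\rho_0,\rho_1$ are positive and continuous on $A^j,B^j$ respectively, $0<\di<D$ on $\Gamma^j$, and $\di^2$ oscillates by at most $\eps$ on $\Gamma^j$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lusin's theorem to the densities and to a pair of Kantorovich potentials. This gives a contact set $\Gamma\subset A\times B$ of mass at least $1-\eps/2$, with $\rho_0,\rho_1$ positive and continuous on $A,B$. As in the proof of Proposition \ref{prop:baire}, disjoint small squares in the plane of the values $(f,g)$ define blocks with disjoint midpoint sets.

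If $\Gamma\cap\{\di\ge D\}$ had positive mass, we could sum Proposition \ref{prop:baire} over the blocks meeting it and shrink the squares, obtaining $\m(M_{1/2}(\Gamma))=\infty$. So this set is negligible. Let $\Gamma^0=\Gamma\cap\{\di=0\}$, and exhaust the rest up to mass $\eps/2$ with small squares contained in $\{0<f+g<D^2\}$. Property (ii) follows from Lemma \ref{lem:exchange}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We prove the following statement, which contains Theorem \ref{thm:main}.

\begin{thm}\label{thm:full}
Let $K\in\R$ and $N\in(1,\infty]$. In every metric measure space, $\sbm^+(K,N)$ is equivalent to $\cd(K,N)$. If $K\ge0$, both are equivalent to $\sbm(K,N)$.
\end{thm}

We have to deduce $\cd(K,N)$ from \eqref{eq:star}. The main case is $2\le N<\infty$, which we assume until further notice. In particular, $\X$ is proper and geodesic.

Fix a contact set $\Gamma\subset A\times B$ on which $0<\di<D$, and write $\Theta=\Theta(\Gamma)$. Let $\G$ be the compact set of geodesics with endpoints in $\Gamma$, and put $X_t=e_t(\G)$ and $\Gamma_{r,s}=(e_r,e_s)(\G)$. For $t\in(0,1)$, all $\gamma\in\G$ with $\gamma_t=z$ have the same length $\ell_t(z)$, by Lemma \ref{lem:exchange}. Set $v_0=-f/2$ on $A$, and
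\[
v_t(z)=\min_{x\in A}\Big\{v_0(x)+\frac{\di(x,z)^2}{2t}\Big\},\qquad t>0.
\]
For $0\le r<s$, we have
\begin{equation}\label{eq:hl}
v_s(y)-v_r(x)\le\frac{\di(x,y)^2}{2(s-r)},
\end{equation}
with equality on $\Gamma_{r,s}$. Conversely, suppose equality holds for $x=\gamma_r$ and $y=\gamma'_s$, where $\gamma,\gamma'\in\G$. Adding three equalities shows that the concatenation of $\gamma|_{[0,r]}$, any geodesic from $x$ to $y$, and $\gamma'|_{[s,1]}$ belongs to $\G$. Hence $\Gamma_{r,s}$ is a contact set in $X_r\times X_s$.

Fix $\delta\in(0,1)$. For $z\in\X$, let $I_z=\{t\in(\delta,1):z\in X_t\}$, and consider the convex function
\[
G_z(t)=-(t-\delta)\,v_t(z)=\sup_{x\in\X}\big\{-(t-\delta)v_\delta(x)-\tfrac12\di(x,z)^2\big\},\qquad t>\delta .
\]
If $G_z$ has a second order expansion at $t\in I_z$, we call $(t,z)$ \emph{regular} and set $\omega_t(z)=G_z''(t)/\ell_t(z)^2$. By Fubini's theorem, for a.e.\ $t$ this is defined $\m$-a.e.\ on $X_t$. For those $t$, we introduce the \emph{transversal measure}
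\[
\mathfrak n_t=\ell_t^3\,\omega_t\,\m|_{X_t}.
\]

\begin{lem}\label{lem:omega}
Let $\gamma\in\G$, $\delta<t<1$ and $z=\gamma_t$.
\begin{enumerate}
\item[(a)] $G_z'(t)=-v_\delta(\gamma_\delta)$, and $G'_z$ is strictly increasing and locally Lipschitz on $I_z$.
\item[(b)] If $(t,z)$ is regular, then $\delta/t\le\omega_t(z)\le(1-\delta)/(1-t)$.
\item[(c)] If $t<s<1$ and both $(t,\gamma_t)$ and $(s,\gamma_s)$ are regular, then
\[
\frac1{\omega_t(\gamma_t)}\ge\frac{s-t}{s-\delta}+\frac{t-\delta}{s-\delta}\cdot\frac1{\omega_s(\gamma_s)} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell$ be the length of $\gamma$. By \eqref{eq:hl}, for $t'\in(0,1)$,
\[
v_1(\gamma_1)-\frac{(1-t)^2\ell^2}{2(1-t')}\le v_{t'}(z)\le v_0(\gamma_0)+\frac{t^2\ell^2}{2t'},
\]
with equalities at $t'=t$. So $\partial_tv_t(z)=-\ell^2/2$, which gives the formula for $G_z'(t)$. Moreover, $G_z$ is touched at $t$ from below and from above by smooth functions, with second derivatives $\ell^2\delta/t$ and $\ell^2(1-\delta)/(1-t)$ at $t$. These functions are locally bounded in $C^2$, uniformly. This proves (a) and (b).

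Let $\zeta_t=-\ell^{-2}(\partial_t^2v_t)(\gamma_t)$, so that $\omega_t(\gamma_t)=1+(t-\delta)\zeta_t$. The function
\[
(t',s')\mapsto v_{t'}(\gamma_t)+\frac{(s-t)^2\ell^2}{2(s'-t')}-v_{s'}(\gamma_s)
\]
has a minimum at $(t,s)$. Its Hessian determinant is therefore nonnegative, that is, $\zeta_s-\zeta_t\ge(s-t)\zeta_s\zeta_t$. Equivalently, $\zeta_t/\omega_t\le\zeta_s/\omega_s$. Since $1/\omega_t=1-(t-\delta)\zeta_t/\omega_t$, this is (c).
\end{proof}

The transversal measures satisfy the Hall condition with the mean $\mS$ which, unlike $\mM$, can be iterated without loss.

\begin{lem}\label{lem:transversal}
Fix $\lambda\in(0,1)$ and write $t=(1-\lambda)r+\lambda s$. For a.e.\ $(r,s)$ with $\delta<r<s<1$, the set $\Gamma_{r,s}$ satisfies the Hall condition for $(\lambda;\mathfrak n_r,\mathfrak n_t,\mathfrak n_s;\mS^\lambda_{(s-r)\Theta})$.
\end{lem}

\begin{proof}
By monotone approximation, it suffices to consider rational $a,b$, and closed sets $A',B'$ in a fixed countable family. Fix these data and put $Z_{r,s}=M_\lambda(\Gamma_{r,s}\cap(A'\times B'))$.

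Suppose the inequality fails on a non-negligible set of $(r,s)$. By the Jankov--von Neumann selection theorem, there are a compact set $E$ of positive measure and a Borel family $(\eta_{r,s})_{(r,s)\in E}$ of measures on $\{\gamma\in\G:\gamma_r\in A',\gamma_s\in B'\}$ such that
\begin{equation}\label{eq:fail}
a\,(e_r)_\#\eta_{r,s}\le\mathfrak n_r,\qquad b\,(e_s)_\#\eta_{r,s}\le\mathfrak n_s,\qquad\mathfrak n_t(Z_{r,s})<\mS^\lambda_\vartheta(a,b)\,|\eta_{r,s}| .
\end{equation}
Here, shrinking $E$, we have taken for $\vartheta$ the minimum (if $K\ge0$) or the maximum (if $K<0$) of $(s-r)\Theta$ on $E$. Let $\kappa$ attain the maximum in \eqref{eq:holder} for $\mS^\lambda_\vartheta(a,b)$.

Let $\mathcal S$ be the compact set of $(\gamma,r,s)\in\G\times E$ with $\gamma_r\in A'$ and $\gamma_s\in B'$. Endow it with the measure $\hat\eta=\eta_{r,s}\de r\de s$. Denoting by $\ell$ the length of $\gamma$, define on $\mathcal S$
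\[
\alpha=-v_\delta(\gamma_\delta),\qquad\theta=\ell\,\big(s-\delta-\kappa(r-\delta)\big).
\]
Let $\Sigma_{\alpha,\theta}$ be the set of pairs $(\gamma_r,\gamma_s)$ with given values of $\alpha$ and $\theta$.

\emph{Step 1: each nonempty $\Sigma_{\alpha,\theta}$ is a contact set.} Let $u$ be the distance from $\{v_\delta\le-\alpha\}$. By \eqref{eq:hl}, $u(\gamma_{t'})=(t'-\delta)\ell$ for $t'>\delta$, whenever $\gamma\in\G$ and $v_\delta(\gamma_\delta)=-\alpha$. The function
\[
\big(u(y)-u(x)\big)^2-\kappa^{-1}\big(u(y)-\theta-\kappa u(x)\big)^2
\]
is a function of $x$ plus a function of $y$. It is at most $\di(x,y)^2$, with equality on $\Sigma_{\alpha,\theta}$.

Suppose equality holds for $x=\gamma_r$ and $y=\gamma'_{s'}$, where $(\gamma,r,s)$ and $(\gamma',r',s')$ have the same $(\alpha,\theta)$. Then $u(y)=\theta+\kappa u(x)=u(\gamma_s)$ and $\di(x,y)=u(y)-u(x)$. Hence $\di(\gamma_\delta,y)=u(y)=\di(\gamma'_\delta,y)$, and so $(\gamma_\delta,y)\in\Gamma_{\delta,s'}$. It follows that $\ell=\ell_\delta(\gamma_\delta)=\ell_{s'}(y)$ is also the length of $\gamma'$, whence $s=s'$. As $x$ lies on a geodesic from $\gamma_\delta$ to $y$, at distance $(r-\delta)\ell$ from $\gamma_\delta$, we conclude that $(x,y)\in\Sigma_{\alpha,\theta}$.

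\emph{Step 2: change of variables.} If one of the points $x=\gamma_r$, $z=\gamma_t$, $y=\gamma_s$ is fixed, then $(\alpha,\theta)$ is a function of $(r,s)$. Indeed, $\alpha=G_x'(r)=G_z'(t)=G'_y(s)$ and $\ell=\ell_r(x)=\ell_t(z)=\ell_s(y)$. In the coordinates $(r,s)$, $(t,s-r)$ and $(s,r)$ respectively, these three maps are triangular, and affine in the second variable. By Lemma \ref{lem:omega}(a), they are injective and the area formula applies. Their Jacobians are
\[
\ell^3\omega_r(x),\qquad(1-\lambda+\lambda\kappa)\,\ell^3\omega_t(z),\qquad\kappa\,\ell^3\omega_s(y).
\]
By \eqref{eq:fail}, the first and third show that $a\,(x,\alpha,\theta)_\#\hat\eta$ and $\kappa b\,(y,\alpha,\theta)_\#\hat\eta$ are at most $\m\otimes\mathscr L^2$. Disintegrate $\hat\eta=\int\hat\eta_{\alpha,\theta}\de\alpha\de\theta$. For a.e.\ $(\alpha,\theta)$, Step 1 and Proposition \ref{prop:baire} give
\[
\m(M_\lambda(\Sigma_{\alpha,\theta}))\ge\mM^\lambda_\vartheta(a,\kappa b)\,|\hat\eta_{\alpha,\theta}| .
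\]
Integrating and using the second Jacobian, we get
\[
(1-\lambda+\lambda\kappa)\int_E\mathfrak n_t(Z_{r,s})\de r\de s\ge\mM^\lambda_\vartheta(a,\kappa b)\int_E|\eta_{r,s}|\de r\de s .
\]
By the choice of $\kappa$, this contradicts \eqref{eq:fail}.
\end{proof}

To handle unbounded supports, we truncate the entropy. For $L\ge1$, $N'\ge N$ and a finite measure $\mu$ with absolutely continuous part $\rho\m$, let
\[
\mathcal U_{L,N'}(\mu)=\int\big(\rho^{-1/N'}\wedge2L^2\big)\rho\de\m .
\]
This functional is weakly upper semicontinuous, as its integrand is concave, sublinear at infinity, and at most $2L^2\rho$. By conditional Jensen's inequality, for any measure $\sigma$ and positive function $J$,
\begin{equation}\label{eq:jensen}
z_\#(J\sigma)\le\m\quad\Longrightarrow\quad\mathcal U_{L,N'}(z_\#\sigma)\ge\int J^{1/N'}\wedge2L^2\de\sigma .
\end{equation}

\begin{prop}\label{prop:geodesic}
Let $a,b$ be positive continuous functions on $A,B$. Let $\pi$ be a measure on $\Gamma$ with $a\pi_0\le\m$ and $b\pi_1\le\m$. There is a measure $\eta$ on $\G$, with endpoint marginals $\pi_0$ and $\pi_1$, such that for all $t\in(0,1)$, $N'\ge N$ and $L\geq1$,
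\begin{multline}\label{eq:trunc}
\mathcal U_{L,N'}\big((e_t)_\#\eta\big)\ge\big(\tau^{(1-t)}_{K,N'}(\Theta)\wedge L\big)\int a^{1/N'}\wedge L\de\pi_0\\
+\big(\tau^{(t)}_{K,N'}(\Theta)\wedge L\big)\int b^{1/N'}\wedge L\de\pi_1 .
\end{multline}
\end{prop}

\begin{proof}
Fix $\eps\in(0,1)$ and an integer $k\ge2$. Choose $\delta$ and equally spaced times $\delta<t_0<\dots<t_k<1$, with $\delta/t_0\ge1-\eps$, and with $t_0$ and $1-t_k$ small in terms of $\eps$. For almost every such choice of times, all $\mathfrak n_{t_i}$ are defined, and Lemma \ref{lem:transversal} applies to $(r,t,s)=(t_0,t_i,t_{i+1})$ for $0<i<k$.

We use Proposition \ref{prop:route} repeatedly. Each use preserves the two labelled marginals, so the outputs can be glued into one measure $\sigma$.

First, by Proposition \ref{prop:baire}, we may use it on $\Gamma$ with time $t_0$, reference measures $\m$ and mean $\mM^{t_0}_\Theta$. We obtain a point $z_0\in X_{t_0}$, attached to a starting point $x$. Since $t_0$ is small, $(z_0)_\#\big((1-\eps)a(x)\sigma\big)\le\m$. Second, we use it in the same way on $\Gamma_{t_0,1}$. We obtain $z_k\in X_{t_k}$, attached to an endpoint $y$, with $(z_k)_\#\big((1-\eps)b(y)\sigma\big)\le\m$. Define the labels
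\[
h_0=(1-\eps)^2\ell_{t_0}(z_0)^3a(x),\qquad h_k=(1-\eps)^2\ell_{t_k}(z_k)^3\omega_{t_k}(z_k)\,b(y).
\]
By Lemma \ref{lem:omega}(b), they lie between positive constants, and for $i=0$ and $i=k$,
\begin{equation}\label{eq:capacity}
(z_i)_\#(h_i\sigma)\le\mathfrak n_{t_i}.
\end{equation}

Now, for $i=k-1,\dots,1$, we apply Proposition \ref{prop:route} on $\Gamma_{t_0,t_{i+1}}$, with the transversal measures, to the laws of $(z_0,h_0)$ and $(z_{i+1},h_{i+1})$. The preceding step provides a coupling of these laws on that set. We obtain a new copy $(x^i,z_0^i,h_0^i)$ of $(x,z_0,h_0)$, and a point $z_i\in X_{t_i}$ between $z^i_0$ and $z_{i+1}$. It satisfies \eqref{eq:capacity} with
\[
h_i=\mS^{i/(i+1)}_{(t_{i+1}-t_0)\Theta}(h_0^i,h_{i+1}).
\]
The points $x^1,z_0^1,z_1,\dots,z_k,y$ lie on a geodesic of $\G$. We select it measurably and call $\eta_{\eps,k}$ its law. If $\ell$ is its length, then $\ell_{t_0}(z_0^i)=\ell$ for all $i$.

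Fix $0<i<k$, and put $\lambda=i/k$ and $\vartheta=(t_k-t_0)\Theta$. The recursion is linear in the variables $h^{1/(N-1)}$, has positive coefficients, and is solved exactly by the solutions of $F''+K\Theta^2F/(N-1)=0$. Therefore
\[
h_i=(1-\eps)^2\ell^3\,\mS^\lambda_\vartheta\big(\bar a,\ \omega_{t_k}(z_k)\,b(y)\big),
\]
where $\bar a^{1/(N-1)}=\sum_{j\ge i}w_j\,a(x^j)^{1/(N-1)}$ for constants $w_j\ge0$ with sum $1$. Let $J_i=h_i/(\ell^3\omega_{t_i}(z_i))$, so that $(z_i)_\#(J_i\sigma)\le\m$. With $\kappa=1/\omega_{t_k}(z_k)$, Lemma \ref{lem:omega}(c) gives $1/\omega_{t_i}(z_i)\ge(1-\eps)(1-\lambda+\lambda\kappa)$. By \eqref{eq:holder},
\[
J_i\ge(1-\eps)^3\,\mM^\lambda_\vartheta(\bar a,b(y)).
\]
Recall that $\mM$ is nonincreasing in $N$. Moreover, $\bar a^{1/N'}\ge\sum_jw_ja(x^j)^{1/N'}$ by concavity, and each $x^j$ has law $\pi_0$. Hence \eqref{eq:jensen} shows that $\mathcal U_{L,N'}((e_{t_i})_\#\eta_{\eps,k})$ is at least $(1-\eps)^3$ times the right-hand side of \eqref{eq:trunc}, with $(\lambda,\vartheta)$ in place of $(t,\Theta)$. Any weak limit of $\eta_{\eps,k}$, as $\eps\to0$ and $k\to\infty$, satisfies \eqref{eq:trunc}.
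\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Let $\pi$ be an optimal plan between $\mu_0=\rho_0\m$ and $\mu_1=\rho_1\m$. Take the sets $\Gamma^j$ of Lemma \ref{lem:pieces}, and the labels $a=1/\rho_0$ and $b=1/\rho_1$. The mass on $\Gamma^0$ will stay at rest; its density is at most $\rho_0\wedge\rho_1$.

\emph{Case $2\le N<\infty$.} Apply Proposition \ref{prop:geodesic} to each $\pi|_{\Gamma^j}$, $j\ge1$. Let $\eta_\eps$ be the sum of the resulting plans and of the constant geodesics over $\Gamma^0$, which also satisfy \eqref{eq:trunc}. By Lemma \ref{lem:pieces}(ii), the left-hand sides of \eqref{eq:trunc} add up to $\mathcal U_{L,N'}((e_t)_\#\eta_\eps)$.

The endpoint marginals of $\eta_\eps$ are dominated by $\mu_0$ and $\mu_1$. Its mass is at least $1-\eps$, and its cost is at most $W_2^2(\mu_0,\mu_1)$. As $\X$ is proper, a subsequence converges to an optimal geodesic plan $\eta$ from $\mu_0$ to $\mu_1$. The right-hand sides pass to the limit, by Lemma \ref{lem:pieces}(iii), the uniform continuity of $\tau\wedge L$, and Lusin's theorem for $\rho_0,\rho_1$. We obtain \eqref{eq:cd}, with $\mathcal U_{L,N'}$ on the left and with each factor truncated at $L$ on the right. Taking $L=1$ and $N'\to\infty$ shows that $(e_t)_\#\eta\ll\m$. Letting $L\to\infty$ gives \eqref{eq:cd}.

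\emph{Case $1<N<2$.} The previous case gives $\cd(K,2)$, hence local doubling and Poincar\'e inequalities \cite{S2,R1}. The Bishop--Gromov inequality which follows from $\bm(K,N)$ shows that $\X$ has Hausdorff dimension at most $N<2$. A Cheeger chart of dimension $n$ pushes $\m$ to an absolutely continuous measure on $\R^n$ \cite{DMR}, so $n\le1$. By \cite{Ch}, the minimal weak upper gradient is then a norm of the differential on a space of dimension at most one. Thus the Cheeger energy is quadratic. By \cite{RS}, the space is essentially non-branching, and \cite[Theorem 1.1]{MPR2} applies.

\emph{Case $N=\infty$.} Assume that $\mu_0,\mu_1$ have finite entropy. Applying \eqref{eq:sbm} with $t=1/R$ to compact subsets of $B_1(o)$ and $B_R(o)$ gives $\m(B_R(o))\le e^{CR^2}$ for large $R$. Apply Proposition \ref{prop:route} to each $\Gamma^j$, $j\geq1$, with $t=1/2$. Adding the results and the mass at rest, we find $\sigma_\eps$ with $z_\#(J\sigma_\eps)\le\m$, where
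\[
J=\big(\rho_0(x)\rho_1(y)\big)^{-1/2}e^{K\Theta(\Gamma^j)^2/8}\quad\text{on }\Gamma^j .
\]
Write $z_\#\sigma_\eps=\rho_\eps\m$. Then $\int\log(J\rho_\eps)\de\sigma_\eps\le\int(J\rho_\eps-1)\de\sigma_\eps\le0$, and so
\[
\limsup_{\eps\to0}\Ent(\rho_\eps\m)\le\tfrac12\Ent(\mu_0)+\tfrac12\Ent(\mu_1)-\tfrac K8W_2^2(\mu_0,\mu_1).
\]
The measures $\rho_\eps\m$ have uniformly integrable second moments. By the entropy and volume bounds they are tight, and $\Ent$ is lower semicontinuous along them. Any limit is a $W_2$-midpoint of $\mu_0$ and $\mu_1$ obeying the same bound. Dyadic iteration and lower semicontinuity give $\cd(K,\infty)$.
\end{proof}

\section{A counterexample for negative curvature bounds}\label{sec:neg}

The example is a narrow rectangle in the $\ell^\infty$ plane. Between nearby small sets, geodesics can spread vertically and recover the volume lost to the weight. For the remaining sets, the coefficients of $\sbm(K,N)$ are too small to detect the loss.

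\begin{proof}[Proof of Theorem \ref{thm:neg}]
We may assume $N<\infty$. Let $n=N-2$, and consider
\[
\X=[0,l]\times[0,1],\qquad\di=\|\cdot\|_\infty,\qquad\m=w^n\mathscr L^2,\qquad w(x,y)=e^{\eps(x^2-2y^2)} .
\]
Here $\eps>0$ is small in terms of $N$, and $l\le1$ is small in terms of $K$ and $N$.

The measure $\m$ is a product. Take marginals of the form $\lambda_i\otimes\nu$, where $\nu$ is the normalized second factor of $\m$. Their distance is $W_2(\lambda_0,\lambda_1)$, so any geodesic between them projects to a geodesic in the first factor. By Jensen's inequality, $\cd(K',\infty)$ passes to $([0,l],e^{n\eps x^2}\de x)$, and thus forces $K'\le-2n\eps$. Since $\eps$ does not depend on $K$, after rescaling the distance it suffices to prove $\sbm(K,N)$ for a given $K<0$.

Fix $A,B$ of positive measure. Write $s=t(1-t)$ and $V_t=((1-t)\m(A)^{1/N}+t\,\m(B)^{1/N})^N$. For a pair of points $p_i=(x_i,y_i)$, $i=0,1$, put
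\[
L=|x_1-x_0|,\qquad\Delta=y_1-y_0,\qquad w_i=w(p_i),\qquad\bar p=(\bar x,\bar y)=(1-t)p_0+tp_1 .
\]
The plane with the norm $(\|\cdot\|_\infty^2+\delta|\cdot|^2)^{1/2}$ and the Lebesgue measure is a non-branching $\cd(0,2)$ space \cite[Conclusions and open problems]{V}. So it satisfies the pointwise form of \eqref{eq:cd} \cite[Proposition 4.2]{S2}. Let $\pi$ be a limit, as $\delta\to0$, of its optimal plans from $\m_A$ to $\m_B$. By H\"older's inequality,
\begin{equation}\label{eq:straight}
V_t\;\bar p_\#\Big[\Big(\frac{(1-t)w_0+tw_1}{w(\bar p)}\Big)^{-n}\pi\Big]\le\m .
\end{equation}
The plan $\pi$ is optimal for $\di^2$, and it minimizes the Euclidean quadratic cost among such plans. By \cite[Theorem 3.2]{AP}, it is concentrated on a Borel subset $\Gamma'$ of a contact set $\Gamma$ with the following property:
\begin{equation}\label{eq:monotone}
(p_0,p_1),(p_0',p_1')\in\Gamma',\quad(p_0,p_1'),(p_0',p_1)\in\Gamma\quad\Longrightarrow\quad\langle p_0-p_0',p_1-p_1'\rangle\ge0 .
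\end{equation}
We will use the elementary bound
\begin{equation}\label{eq:log}
\log\big((1-t)e^{\xi_0}+te^{\xi_1}\big)\le(1-t)\xi_0+t\xi_1+Cs(\xi_0-\xi_1)^2,\qquad|\xi_0-\xi_1|\le1 .
\end{equation}
For small $\eps$, it gives
\begin{equation}\label{eq:weight}
\log\frac{(1-t)w_0+tw_1}{w(\bar p)}\le\tfrac32\,\eps s\,(L^2-\Delta^2).
\end{equation}

\emph{Case $\Theta(A\times B)\ge1/4$.} We use straight segments. By \eqref{eq:straight} and \eqref{eq:weight}, the support at time $t$ has measure at least $e^{-2n\eps l^2s}V_t$. On the other hand, the convexity of $r\mapsto\log(\sinh r/r)$ gives $\tau^{(t)}_{K,N}(1/4)\le te^{-cs}$, with $c=c(K,N)>0$. So \eqref{eq:sbm} holds if $l$ is small.

\emph{Case $\Theta(A\times B)<1/4$.} Then $A\cup B$ lies in $\{y\le3/4\}$ or in $\{y\ge1/4\}$. Set $e=0$ or $e=1$ accordingly. Pairs with $|\Delta|\ge L$ are still joined by segments. Pairs with $|\Delta|<L$ are joined by $\gamma_t=(\bar x,y_t)$, where
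\[
y_t=\bar y+\kappa s(\bar y-e)(L^2-\Delta^2),\qquad\kappa=2n\eps .
\]
For small $\eps$, this curve stays in $\X$ and satisfies $|\dot y_t|<L$, so it is a geodesic. We have $\partial y_t/\partial y_0=(1-t)P_0$ and $\partial y_t/\partial y_1=tP_1$, where
\begin{align*}
P_0&=1+\kappa s(L^2-\Delta^2)+2\kappa t(\bar y-e)\Delta>0,\\
P_1&=1+\kappa s(L^2-\Delta^2)-2\kappa(1-t)(\bar y-e)\Delta>0 .
\end{align*}

For $t\in(0,1)$, the map $(p_0,p_1)\mapsto\gamma_t$ is injective on $\Gamma'$. Indeed, if two pairs have the same image, then \eqref{eq:monotone} applies by Lemma \ref{lem:exchange}. If both curves are segments, the pairs coincide. Suppose instead that one pair has $|\Delta|<L$. The two exchanged pairs have length $L$ and vertical displacement less than $L$, which forces $x_0=x_0'$ and $x_1=x_1'$. The formula for $y_t$ then applies to both pairs, and it is strictly increasing in $y_0$ and in $y_1$. By \eqref{eq:monotone}, the pairs again coincide.

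It is therefore enough to split $\pi$ into countably many parts, each having density at most $1/V_t$ at time $t$. For the part $\{|\Delta|\ge L\}$, this follows from \eqref{eq:straight} and \eqref{eq:weight}. Split the rest into products of sets on which $\di=L$ and $x_1-x_0$ has constant sign. On each product, optimality and \eqref{eq:monotone} show that the plan is induced by the increasing triangular map $(T_1(x),T_2(x,y))$ between its marginals. Let $\rho_t$ be the $\m$-density of this part at time $t$. The one-dimensional change of variables in $x$, and then in $y$, gives almost everywhere
\[
\frac{\rho_0(p_0)w_0^n}{\rho_t(\gamma_t)}=\big(1-t+t\,\partial_xT_1\big)\big((1-t)P_0+tP_1\partial_yT_2\big)\,w(\gamma_t)^n .
\]
By H\"older's inequality, $\rho_t(\gamma_t)^{-1/N}\ge(1-t)\rho_0(p_0)^{-1/N}+t\rho_1(p_1)^{-1/N}\ge V_t^{1/N}$, provided that
\[
(1-t)\,w_0P_0^{-1/n}+t\,w_1P_1^{-1/n}\le w(\gamma_t).
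\]
To check this, note that $(1-t)\log P_0+t\log P_1=\kappa s(L^2-\Delta^2)+O(\eps^2sL^2)$, and that $\log w(\gamma_t)=\log w(\bar p)+O(\eps^2sL^2)$. By \eqref{eq:log}, the logarithm of the ratio of the two sides is at most
\[
\eps s(L^2-2\Delta^2)-2\eps s(L^2-\Delta^2)+O(\eps^2sL^2)=-\eps sL^2+O(\eps^2sL^2).
\]
The implicit constants depend only on $N$, so this is nonpositive for small $\eps$. The support at time $t$ thus has measure at least $V_t$, which implies \eqref{eq:sbm}.
\end{proof}

\section{The Brunn--Minkowski inequality in planar spaces}\label{sec:planar}

Let $\X$ be as in Theorem \ref{thm:planar}, and assume $\bm(K,N)$. By \cite[Proposition 5.3]{MPR2}, it satisfies the measure contraction property. We use two known facts about essentially non-branching spaces with this property.

First, let $u$ be a $1$-Lipschitz function. Up to a null set, its transport set is partitioned into \emph{rays}. These are geodesics $\gamma$, which we parametrize by arc length so that $u(\gamma(r))=r$. Any geodesic between two points of a ray lies in that ray. On the transport set, $\m=\int\gamma_\#(h_\gamma\de r)\de\mathfrak q(\gamma)$, where $h_\gamma$ is positive and continuous in the interior of the ray \cite{CMi,CMo}.

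Second, suppose that for every $u$ and $\mathfrak q$-a.e.\ $\gamma$,
\begin{equation}\label{eq:needle}
h_\gamma\big((1-t)r_0+tr_1\big)\ge\mS^t_{|r_1-r_0|}\big(h_\gamma(r_0),h_\gamma(r_1)\big)
\end{equation}
for all $r_0,r_1$ and $t$. This is the condition $\cd^1_{\rm Lip}(K,N)$, and it implies $\cd(K,N)$; see \cite{CMi}, and \cite{Li} for infinite mass. Inequality \eqref{eq:needle} amounts to a linear second order differential inequality for $h_\gamma^{1/(N-1)}$, so it can be checked locally.

\begin{proof}[Proof of Theorem \ref{thm:planar}]
We approximate almost every ray by thin convex cells, to which $\bm(K,N)$ can be applied without loss.

\emph{Step 1: localization.} Fix $u$, a ray $\gamma_*$ and an interior parameter $r_*$. Take a short interval $I=[p,q]$ with rational endpoints and $p<r_*<q$. Identify a neighbourhood of $\gamma_*(I)$ with a subset of $\R^2$. By the Schoenflies theorem, we may assume $\gamma_*(r)=(r,0)$ on $I$. Let $W$ be a small open ball around $\gamma_*(r_*)$. Let $\mathcal R$ be the set of rays defined on $I$ and uniformly close to $\gamma_*$ there, with the uniform distance on $I$. We arrange that $u(W)$ is a small part of $I$, and that $\gamma(I')\subset W$ for all $\gamma\in\mathcal R$, where $I'\ni r_*$ is an open interval. By separability, it suffices to prove \eqref{eq:needle} on $I'$ for a.e.\ $\gamma\in\mathcal R$.

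\emph{Step 2: the sides of a ray.} For $\gamma\in\mathcal R$ and $z\in W\setminus\gamma$, the total increment of $\arg(\gamma(r)-z)$ over $I$ is close to an odd multiple of $\pi$, say $\pi\,\iota(\gamma,z)$. The integer $\iota$ is locally constant in $(\gamma,z)$.

If $\gamma\ne\gamma'$, the function $\vartheta(r,r')=\arg(\gamma(r)-\gamma'(r'))$ has a continuous branch on $I^2$. For $z=\gamma'(r')\in W$, the values $\vartheta(q,r')$ and $\vartheta(p,r')$ are close to $\vartheta(q,p)$ and $\vartheta(p,q)$ respectively. So $\pi\iota(\gamma,z)$ is close to $\vartheta(q,p)-\vartheta(p,q)$. Consequently $\iota(\gamma,z)=:\iota(\gamma,\gamma')$ does not depend on $z\in\gamma'\cap W$, and
\begin{equation}\label{eq:anti}
\iota(\gamma,\gamma')=-\iota(\gamma',\gamma)\ne0 .
\end{equation}

\emph{Step 3: convex cells.} Let $\mathcal R_0$ consist of the $\m$-negligible rays in $\mathcal R$; the others form a countable set. Take a dense sequence $(\gamma_j)$ in $\mathcal R_0$. On $W\setminus\bigcup_j\gamma_j$, define $F(z)=(\iota(\gamma_j,z))_j$. A \emph{cell of order $k$} is a level set of the first $k$ components of $F$.

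A geodesic meets $\gamma_j$ in a connected set. If it lies in $W$ and its endpoints lie in one cell, each of its points outside $\gamma_j$ is therefore joined to an endpoint within $W\setminus\gamma_j$. Hence the geodesic stays in that cell, apart from the null set $\bigcup_j\gamma_j$.

We claim that $\gamma\cap W$ is an entire fibre of $F$, for all but countably many $\gamma\in\mathcal R_0$. If $\gamma$ is none of the $\gamma_j$, then $F$ is constant on $\gamma\cap W$ by Step 2. Suppose that $F$ takes the same value at some $z\notin\gamma$, and let $i=\iota(\gamma,z)$. Then $\iota(\gamma_j,\gamma)=\iota(\gamma_j,z)=i$ for all $\gamma_j$ near $\gamma$. By density, there is $k$ such that $\iota(\gamma',\gamma)=i$ for every $\gamma'\in\mathcal R_0\setminus\{\gamma\}$ at distance less than $1/k$ from $\gamma$. By \eqref{eq:anti}, the rays having this property for given $(i,k)$ are $1/k$-separated. They are therefore countably many, proving the claim.

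\emph{Step 4: conclusion.} By the claim, for a.e.\ $\gamma\in\mathcal R_0$, the conditional measure of $\m|_W$ given $F$ on the fibre $\gamma\cap W$ is a multiple $\nu$ of $\gamma_\#(h_\gamma\de r)|_W$. Let $C_k$ be the cell of order $k$ containing this fibre. By martingale convergence, $\m_{C_k}\rightharpoonup\nu$ for a.e.\ $\gamma$.

Let $I_0,I_1\subset I'$ be compact intervals, and let $I_t=(1-t)I_0+tI_1$. Let $U_0,U_1$ be the open $\eps$-neighbourhoods of $\gamma(I_0),\gamma(I_1)$. By properness and uniqueness of geodesics along $\gamma$, for small $\eps$ all geodesics from $U_0$ to $U_1$ lie in $W$. Their $t$-midpoints lie in a closed neighbourhood $U_t$ of $\gamma(I_t)$, which shrinks to $\gamma(I_t)$ as $\eps\to0$. Applying $\bm(K,N)$ to $C_k\cap U_0$ and $C_k\cap U_1$, Step 3 gives
\[
\m_{C_k}(U_t)\ge\mM^t_{\Theta(U_0\times U_1)}\big(\m_{C_k}(U_0),\m_{C_k}(U_1)\big).
\]
Letting $k\to\infty$ and then $\eps\to0$, we obtain
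\[
\int_{I_t}h_\gamma\de r\ge\mM^t_{\Theta(I_0\times I_1)}\Big(\int_{I_0}h_\gamma\de r,\int_{I_1}h_\gamma\de r\Big).
\]
For a ray of positive measure, the same inequality follows directly from $\bm(K,N)$. Now shrink $I_0$ and $I_1$ to $r_0$ and $r_1$, keeping $|I_1|/|I_0|=\kappa$, and optimize in $\kappa$ using \eqref{eq:holder}. This gives \eqref{eq:needle}, and hence $\cd(K,N)$. The converse implication is \cite[Proposition 2.1]{S2}.
\end{proof}

\section{Final comments}\label{sec:final}

Theorems \ref{thm:main} and \ref{thm:neg} decide whether $\sbm(K,N)$ characterizes $\cd(K,N)$ in arbitrary spaces for all $K\in\R$ and $N\in(1,\infty]$, except when $K<0$ and $N\le2$. In that range we only prove the characterization by $\sbm^+(K,N)$. The proof of Theorem \ref{thm:planar} rests on the fact that a geodesic separates the space locally, and it gives no information on $\bm(K,N)$ in higher dimension.

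\end{document}
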